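\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{remark}{Remark}
\newtheorem*{lemma}{Main Lemma}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{A short proof of Han's local estimates for the $\sigma_2$ curvature equation in dimension $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Z.-C. Han proved a local upper bound and a Harnack inequality for admissible conformal
metrics on a ball in $\mathbb R^4$ whose $\sigma_2$ curvature is bounded and has small
integral. His proof combines Moser iteration with the John--Nirenberg and
Moser--Trudinger inequalities. We give a proof that needs none of these. We write the
metric as a multiple of the Poincar\'e metric of a ball, which makes the superlevel sets
of the conformal factor compact and removes the need for cut-off functions. One
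truncation then bounds the distance between successive levels, and the upper bound follows
by summing geometric series. The Harnack inequality is deduced from the upper bound and the
mean value inequality. The argument also covers $L^p$ curvature.
\end{abstract}

\section{Introduction and statement of results}

Let $g_0=|dx|^2$ be the flat metric on a ball in $\mathbb R^4$ and let $g=e^{2w}g_0$.
We are concerned with pointwise estimates for the equation
\begin{equation}\label{K}
\sigma_2(g^{-1}\circ A_g)=K(x),
\end{equation}
which can also be written as
\begin{equation}\label{f}
\sigma_2(g_0^{-1}\circ A_g)=f(x),\qquad f=Ke^{4w}.
\end{equation}
Here $\sigma_k$ is the $k$-th elementary symmetric function of the eigenvalues, and
$A_g=\frac12(\mathrm{Ric}_g-\frac16\mathrm{Scal}_g\,g)$ is the Schouten tensor.
If $g=e^{2\varphi}\hat g$ and derivatives are taken in $\hat g$, then
\begin{equation}\label{trans}
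A_g=A_{\hat g}-\nabla^2\varphi+d\varphi\otimes d\varphi-\tfrac12|\nabla\varphi|^2\hat g .
\end{equation}
A solution is called \emph{admissible} if it is $C^2$ and both $\sigma_1(g^{-1}\circ A_g)$
and $\sigma_2(g^{-1}\circ A_g)$ are positive. We shall use only that they are nonnegative.
The letter $C$ stands for an absolute constant, which may change from line to line.

Our purpose is to give a short, self-contained proof of the main theorem of Han
\cite[Theorem 1]{H}. We obtain it with an explicit threshold and explicit dependence on the data.

\begin{theorem}\label{small}
Let $w$ be an admissible solution of \eqref{K} on $B_{2R}\subset\mathbb R^4$. Suppose that
\[
\Lambda:=\Big(\sup_{B_{2R}}K\Big)\int_{B_{2R}}e^{4w}dx<\infty
\qquad\text{and}\qquad
\int_{B_{2R}}Ke^{4w}dx<\epsilon_0:=10^{-6}.
\]
Then, with $C^*=C(1+\Lambda)^8$,
\begin{equation}\label{goal}
\sup_{B_R}e^w\le C^*\Big(\frac1{R^4}\int_{B_{2R}}e^{4w}dx\Big)^{1/4},
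\qquad
\sup_{B_R}e^w\le C^*\inf_{B_R}e^w .
\end{equation}
\end{theorem}

The threshold does not depend on $\Lambda$, and $\Lambda$ need not be small.
Since $\int Ke^{4w}dx\le\Lambda$, the small volume version \cite[Theorem $1'$]{H} is a special case.
The method also gives the $L^p$ forms of the result. Part (a) below contains
\cite[Theorem 3]{H}, and part (b) is the extension stated in the remark after
\cite[Theorem 1]{H}.

\begin{theorem}\label{Lp}
Let $1<p<\infty$ and let $w$ be an admissible solution of \eqref{K} on $B_{2R}$.
Then \eqref{goal} holds, with $C^*$ depending only on $p$ and $N$, in each of the following cases:
\begin{enumerate}
\item[(a)] $R^{4(1-1/p)}\|f\|_{L^p(B_{2R})}\le N$;
\item[(b)] $R^{-4/p}\|K\|_{L^p(B_{2R})}\int_{B_{2R}}e^{4w}dx\le N$ and
$\int_{B_{2R}}Ke^{4w}dx<\epsilon(p)$, where $\epsilon(p)>0$ depends only on $p$.
\end{enumerate}
\end{theorem}

We briefly compare the known approaches. The local estimates of Guan and Wang \cite{GW}
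require derivatives of $K$. Han avoids these by using the divergence structure of
$\sigma_2$, following Chang, Gursky and Yang \cite{CGY2}. He proves an energy inequality with
cut-off functions and runs Moser's iteration on positive and negative powers of $e^w$.
The two iterations are joined by the John--Nirenberg theorem. To reach the hypotheses of
Theorem~\ref{small} he also bounds $\int|\nabla w|^4$, using the Moser--Trudinger inequality
and an absorption lemma. For $\sigma_k$ in dimension $n$, small volume estimates were proved by
Gonz\'alez \cite{G} when $k<n/2$ and by Li, Nguyen and Wang \cite{LNW} when $k\le n/2$, again
through integral estimates. The result of \cite{LNW} is the analogue of Han's Theorem $1'$,
in which $\Lambda$ itself is small.

Our proof starts from a change of background metric. Let $w\in C^2(\overline{B_1})$ be an
admissible solution. Write
\[
h=\frac{4\,|dx|^2}{(1-|x|^2)^2},\qquad v=w+\log\frac{1-|x|^2}{2},\qquad\text{so that}\quad g=e^{2v}h .
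\]
From now on $\nabla$, $\Delta$, $\dv$, the pointwise norms of tensors and the volume measure $V$ refer to
the hyperbolic metric $h$. With $A=h^{-1}\circ A_g$ we have
\begin{equation}\label{inv}
e^{4v}dV=e^{4w}dx,\qquad \sigma_2(A)\,dV=f\,dx=Ke^{4v}dV .
\end{equation}
In this background the divergence structure takes the following form.

\begin{proposition}\label{divstr}
Let $T=\sigma_1(A)I-A$ and $X=T\nabla v+\frac12(|\nabla v|^2-3)\nabla v$. Then
$2\sigma_2(A)=3-\dv X$ in the weak sense. That is, for every Lipschitz $\psi$ with compact support in $B_1$,
\begin{equation}\label{weak}
2\int\psi f\,dx=3\int\psi\,dV+\int\langle X,\nabla\psi\rangle\,dV .
\end{equation}
\end{proposition}

The advantage of $v$ over $w$ is that $v\to-\infty$ at $\partial B_1$. The sets $\{v\ge t\}$ are
therefore compact, and truncations of $v$ can be used in \eqref{weak} as they stand.
For $j=0,1,2,\dots$ put
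\[
t_j=\inf\big\{t:\ V(v>t)\le e^{-j}\big\},\qquad m_j=\int_{\{v>t_j\}}f\,dx .
\]
The function $t\mapsto V(v>t)$ is finite, nonincreasing and right continuous. It tends to
$\infty$ as $t\to-\infty$, and it vanishes exactly when $t\ge\max v$. Hence each $t_j$ is finite and
\begin{equation}\label{levels}
V(v>t_j)\le e^{-j}\le V(v\ge t_j),\qquad t_j\nearrow\max v,\qquad
e^{4t_0}\le\int_{B_1}e^{4w}dx .
\end{equation}
The last inequality follows from $V(v\ge t_0)\ge1$ and \eqref{inv}.
Both theorems rest on one estimate for these levels.

\begin{lemma}
For every $j\ge0$,
\begin{equation}\label{gap}
t_{j+1}-t_j\le 7\,m_j^{1/3}+5\,e^{-j/4}.
\end{equation}
\end{lemma}

Several of the ingredients are borrowed. Proposition~\ref{divstr} is a rearrangement of the
conformal transformation law for $\sigma_2$, see \cite{CGY1}. The idea of discarding the nonnegative
term $\langle T\nabla v,\nabla v\rangle$ to expose a quartic gradient term is that of
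\cite{CGY2,H}. Comparison with the Poincar\'e metric as a way to get interior bounds goes back to
Ahlfors \cite{A} and to Loewner and Nirenberg \cite{LN}. Estimating truncations by the Sobolev
inequality is the method of De Giorgi and Stampacchia \cite{S}. The passage from small mass
to exponential integrability, and then to boundedness, is the scheme of Brezis and Merle \cite{BM};
see \cite{DWZ} for Hessian equations with zero boundary values. The closest use of level sets for
$\sigma_2$ is by Fang and Wei \cite{FW}, who apply the isoperimetric inequality to the Euclidean level sets of
global solutions with constant curvature on conic spheres. Lowering the exponent in a mean value inequality,
as in Step 2 below, is a standard device (compare \cite{LS}), and both the weighted maximum point and the
superharmonicity of $e^w$ appear in \cite{H}. What we add is the observation that, in the hyperbolic
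background, the local problem reduces to \eqref{gap}.

\section{Proofs}

We first deduce Theorem~\ref{small} from the Main Lemma. We then prove Proposition~\ref{divstr} and the
Main Lemma, which completes the proof of Theorem~\ref{small}. Theorem~\ref{Lp} is treated last.

\begin{proof}[Proof of Theorem~\ref{small}]
Put $u=e^w$.

\emph{Step 1.} We claim that, with $L=C(1+\Lambda)$,
\begin{equation}\label{mean}
u(y)^4\le\frac{L}{r^4}\int_{B_r(y)}u^4dx
\qquad\text{whenever }\overline{B_r(y)}\subset B_{3R/2}.
\end{equation}
The function $w(y+rx)+\log r$ is an admissible solution on $\overline{B_1}$ with curvature $K(y+rx)$,
and this change of variables preserves $\int e^{4w}dx$ and $\int Ke^{4w}dx$. So we may assume that $B_r(y)=B_1$.

Since $m_j\le\epsilon_0$, we have $7m_j^{1/3}\le\frac18$. Also $\sum_{j\ge0}5e^{-j/4}<23$. Summing \eqref{gap} gives
\begin{equation}\label{first}
t_j\le t_0+\frac j8+23 .
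\end{equation}
Up to a null set, $\{v>t_j\}$ is the union of the sets $\{t_i<v\le t_{i+1}\}$ with $i\ge j$. Therefore
\eqref{inv}, \eqref{levels} and \eqref{first} give
\[
m_j\le(\sup K)\sum_{i\ge j}e^{4t_{i+1}}e^{-i}
\le C(\sup K)\,e^{4t_0}\sum_{i\ge j}e^{-i/2}\le C\Lambda\,e^{-j/2}.
\]
Let $J=\lceil2\log(1+\Lambda)\rceil$, so that $m_j\le Ce^{-(j-J)/2}$. Summing \eqref{gap} over $j\ge J$,
and then using \eqref{first} for $t_J$, we obtain
\[
\max v\le t_J+C\le t_0+\tfrac14\log(1+\Lambda)+C .
\]
Since $u(0)=2e^{v(0)}$ and $e^{4t_0}\le\int_{B_1}u^4dx$, this proves \eqref{mean}.

\emph{Step 2.} We show that \eqref{mean}, for any $L\ge1$, implies \eqref{goal} with $C^*=CL^8$.
By scaling we may take $R=1$. The first estimate in \eqref{goal} is \eqref{mean} with $y\in B_1$ and $r=\frac12$.

For the second, let $\Delta_0$ be the Euclidean Laplacian. The trace of \eqref{trans} gives
$-\Delta_0u=u\,\sigma_1(g_0^{-1}\circ A_g)\ge0$, so $u$ is superharmonic.
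Fix $z\in B_1$ and put $d(x)=\frac12-|x-z|$. Let $y$ be a maximum point of $d^4u$ on $\overline{B_{1/2}(z)}$,
and let $r=d(y)/2>0$. On $B_r(y)$ we have $d\ge r$, hence $u\le16u(y)$. By \eqref{mean} and the mean value inequality,
\[
u(y)^4\le\frac L{r^4}\,\big(16u(y)\big)^3\int_{B_{1/2}(z)}u\,dx\le\frac{CL}{d(y)^4}\,u(y)^3\,u(z).
\]
Thus $\max d^4u\le CLu(z)$, and so $u(x)\le CLu(z)$ whenever $|x-z|\le\frac14$.
Dividing the segment between any two points of $B_1$ into eight equal parts, we get
$\sup_{B_1}u\le(CL)^8\inf_{B_1}u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{divstr}]
The identity $2\sigma_2(A)=3-\dv X$ is a computation valid for every smooth function $v$. Its weak form involves
only two derivatives of $v$, so it passes to limits in $C^2_{\rm loc}$. We may therefore assume that $v$ is smooth.

Write $\xi=\nabla v$, $s=|\xi|^2$ and $H=\nabla^2v$. Since $A_h=-\frac12h$, formula \eqref{trans} gives
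$A=-H+\xi\otimes\xi-\frac12(1+s)I$. Hence
\begin{align*}
\sigma_1(A)&=-(\Delta v+s+2),\\
|A|^2&=|H|^2-2\langle H\xi,\xi\rangle+(1+s)\Delta v+s^2+s+1,\\
X&=H\xi-(\Delta v+s+3)\,\xi .
\end{align*}
Since $\mathrm{Ric}_h=-3h$, the Ricci identity gives
$\dv(H\xi)=|H|^2+\langle\nabla\Delta v,\xi\rangle-3s$. Together with $\nabla s=2H\xi$, this yields
\begin{align*}
3-\dv X&=(\Delta v)^2-|H|^2+2\langle H\xi,\xi\rangle+(s+3)\Delta v+3s+3\\
&=\sigma_1(A)^2-|A|^2=2\sigma_2(A).
\end{align*}
Integrating by parts and using \eqref{inv}, we obtain \eqref{weak}.
\end{proof}

\begin{proof}[Proof of the Main Lemma]
We need the Sobolev inequality of hyperbolic space: for Lipschitz $\psi\ge0$ with compact support,
\begin{equation}\label{sob}
\Big(\int\psi^{4/3}dV\Big)^{3/4}\le\int|\nabla\psi|\,dV .
\end{equation}
It follows from the Gagliardo--Nirenberg inequality
$\|\phi\|_{L^{4/3}(\mathbb R^4)}\le\frac12\int|D\phi|\,dy$ for compactly supported Lipschitz $\phi$
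\cite{N}, where $D$ is the Euclidean gradient. Indeed, in the half-space model take $\phi=y_4^{-3}\psi$, and use
\[
3\int y_4^{-4}\psi\,dy=\int y_4^{-3}\partial_4\psi\,dy\le\int y_4^{-3}|D\psi|\,dy=\int|\nabla\psi|\,dV .
\]

Now put $\delta=t_{j+1}-t_j$ and
\[
\psi=\min\{(v-t_j)_+,\ \delta\}.
\]
This function is Lipschitz with compact support. Its gradient equals $\nabla v$ on
$E=\{t_j<v<t_{j+1}\}$ and vanishes almost everywhere else, and $V(E)\le e^{-j}$.
Admissibility gives $\sigma_1(A)\ge0$ and $\sigma_1(A)^2-|A|^2=2\sigma_2(A)\ge0$. So no eigenvalue of $A$
exceeds $\sigma_1(A)$, which means that $T\ge0$. With $s=|\nabla v|^2$ it follows that
\[
\langle X,\nabla v\rangle\ge\tfrac12(s^2-3s)=\tfrac14s^2+\tfrac14(s-3)^2-\tfrac94\ge\tfrac14s^2-\tfrac94 .
\]
Inserting this in \eqref{weak} and dropping the term $3\int\psi\,dV\ge0$, we get
\begin{equation}\label{energy}
\int|\nabla\psi|^4dV\le8\delta m_j+9e^{-j}.
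\end{equation}
On the other hand, $\psi=\delta$ on $\{v\ge t_{j+1}\}$. By \eqref{levels}, \eqref{sob} and H\"older's inequality,
\[
\delta\,e^{-3(j+1)/4}\le\int_E|\nabla\psi|\,dV\le e^{-3j/4}\Big(\int|\nabla\psi|^4dV\Big)^{1/4}.
\]
With \eqref{energy} this gives $\delta^4\le e^3(8\delta m_j+9e^{-j})$. Hence either
$\delta^3\le16e^3m_j$ or $\delta^4\le18e^3e^{-j}$. Since $16e^3<7^3$ and $18e^3<5^4$, we obtain \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Lp}]
By Step 2 above, it is enough to prove \eqref{mean} with $L$ depending only on $p$ and $N$.

(a) We use only the norm of $f$ on $B_{3R/2}$. After a ball with $\overline{B_r(y)}\subset B_{3R/2}$ is rescaled to $B_1$,
the new right-hand side $r^4f(y+rx)$ has $L^p(B_1)$ norm at most $16N$. Since $dx\le dV$,
H\"older's inequality gives $m_j\le16Ne^{-j(1-1/p)}$. Summing \eqref{gap} yields
$\max v\le t_0+C(p,N)$, and \eqref{mean} follows as before.

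(b) Let $q=2p/(p-1)$ and $\epsilon(p)=(56q)^{-3}$. Rescale a ball $B_{R/2}(y)$ with $y\in B_{3R/2}$ to $B_1$.
Now \eqref{gap} gives $t_j\le t_0+j/(8q)+23$, so
\[
\int_{\{v>t_0\}}e^{4qv}dV\le\sum_{i\ge0}e^{4qt_{i+1}}e^{-i}\le C(p)\,e^{4qt_0}.
\]
On $B_{1/2}$ we have $w\le v+1$ and $dx\le dV$. Splitting $B_{1/2}$ into the parts where $v\le t_0$ and
$v>t_0$, we find
\[
\|e^{4w}\|_{L^q(B_{1/2})}\le C(p)\,e^{4t_0}\le C(p)\int_{B_1}e^{4w}dx .
\]
Scale back and cover $B_{3R/2}$ by a bounded number of balls $B_{R/4}(y)$ with $y\in B_{3R/2}$. This gives
\[
R^{4(1-1/q)}\|e^{4w}\|_{L^q(B_{3R/2})}\le C(p)\int_{B_{2R}}e^{4w}dx .
\]
Define $p_1$ by $1/p_1=1/p+1/q$, so that $p_1=2p/(p+1)>1$. By H\"older's inequality,
$R^{4(1-1/p_1)}\|Ke^{4w}\|_{L^{p_1}(B_{3R/2})}\le C(p)N$. The proof of (a) now applies with $p_1$ in place of $p$.
\end{proof}

\begin{remark}\normalfont
Like \cite[Theorem 1]{H}, our theorems are stated for $C^2$ solutions. They remain true when $w\in W^{2,2}$ and the
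equation and admissibility hold almost everywhere. Three changes are needed.

First, $W^{2,2}\subset W^{1,4}$, so $\sigma_2(A)\in L^1_{\rm loc}$ and $X\in L^{4/3}_{\rm loc}$ depend continuously on
$v\in W^{2,2}_{\rm loc}$. Thus \eqref{weak} holds for bounded, compactly supported $\psi\in W^{1,4}$.

Second, the set $\{v>t\}$ is not known in advance to be relatively compact. However, its volume is at most
$e^{-4t}\int_{B_1}e^{4w}dx$, which is finite because $w\in W^{1,4}(B_1)$. The integrals of $|A|^2$ and $|\nabla w|^4$ are
conformally invariant and $|\nabla(v-w)|\le1$, so $|\nabla v|^4$ and $|X|^{4/3}$ are $V$-integrable on this set.
Since $h$ is complete, there are compactly supported $\eta_k$ with $0\le\eta_k\nearrow1$ and $|\nabla\eta_k|\le1/k$.
Using $\eta_k\psi$ in \eqref{weak} and \eqref{sob} and letting $k\to\infty$ proves the Main Lemma. In \eqref{levels},
$\max v$ is replaced by $\operatorname{ess\,sup}v$.

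Third, take for $u$ its superharmonic representative, whose value at each point is the limit of its averages over small balls.
Then \eqref{mean} holds as before, so $u$ is locally bounded. In Step 2, choose $y$ where $d^4u$ exceeds half its supremum,
and replace $16$ by $32$.
\end{remark}

\end{document}
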